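# Short proofs for weakly secure symmetric multilevel diversity coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Tian, Liu and Yeung determined exactly when superposition coding is sum-rate optimal for weakly secure symmetric multilevel diversity coding. They also found the entire rate region in the "differential-constant" case. We give short proofs of both theorems at full strength, using only the basic Shannon inequalities and polynomial interpolation. The main new step is a greedy splitting of the rate vector, which replaces all the linear-programming machinery of the earlier proofs. As a by-product, their conjecture on the entire rate region holds when all message rates are positive and fails in general.

## 1. The theorems and what is new

Write $[n]=\{1,\dots,n\}$ and $x(A)=\sum_{i\in A}x_i$. Fix $L\ge2$, integers $0\le N_j<j$ for $j\in[L]$, and a prime power $p$. Logarithms are to base $p$.

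A *code* has independent messages $M_j$, uniform on $\mathbb F_p^{m_j}$, and shares $W_1,\dots,W_L$. The shares are strings over $\mathbb F_p$ computed from the messages and an independent uniform key. For all $j\in[L]$ and $A\subseteq[L]$ we require:

- **Recovery:** if $|A|\ge j$, then $W_A=(W_i)_{i\in A}$ determines $M_j$.
- **Secrecy:** if $|A|\le N_j$, then $W_A$ is independent of $M_j$.

Given rational message rates $m_j\ge0$, a vector $R\in\mathbb R_{\ge0}^L$ is *achievable* if for every $\varepsilon>0$ there are an integer $c\ge 1$ and a code with message lengths $cm_j$ and share lengths at most $c(R_i+\varepsilon)$. (The normalization $\sum_j m_j=1$ of [1] plays no role.) Level $j$ is *active* if $m_j>0$. Put

$$P_k(\mu)=\{x\in\mathbb R_{\ge0}^L:\ x(A)\ge\mu\text{ for every $k$-set }A\subseteq[L]\}.$$

*Superposition coding* encodes the messages separately. Its region is the Minkowski sum $\sum_jP_{j-N_j}(m_j)$, and its least sum rate is

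$$\bar R=\sum_{j=1}^L\frac{Lm_j}{j-N_j}.$$

The two main results of [1] are the following.

**Theorem 1** ([1, Theorem 1]). *The minimum achievable sum rate equals $\bar R$ if and only if every two active levels $\alpha<\beta$ satisfy*

$$\alpha\le N_\beta\qquad\text{or}\qquad N_\alpha=N_\beta=0.\tag{1}$$

**Theorem 2** ([1, Theorem 2]). *Let $1\le r\le L$. Suppose $N_j=j-1$ for $j\le r$ and $N_j=0$ for $j>r$. Put*

$$s=\sum_{j\le r}m_j,\qquad \kappa=\sum_{j\le r}(j-1)m_j,\qquad m_j^*=\min\{m_j,\,(m_{r+1}+\dots+m_j-\kappa)^+\}\quad(j>r).$$

*Then the achievable region is $P_1(s)+\sum_{j>r}P_j(m_j^*)$.*

Thus $m_j^*$ is the length of what remains of $M_j$ after the first $\kappa$ symbols of the string $M_{r+1}\cdots M_L$ are deleted.

### Previous proofs

Without secrecy, the minimum sum rate is due to Roche, Yeung and Hau [2]; see also Albanese et al. [3]. The entire region, which is the case $r=1$ of Theorem 2, is due to Yeung and Zhang [4]. Their proof passes to supporting hyperplanes and analyses a sequence of dual linear programs. Jiang, Marukala and Liu [5] clarified that proof, and Guo and Yeung [6] solved the linear programs explicitly. Both works keep the dual approach.

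The only complete proofs of Theorems 1 and 2 that I know are those of [1]. The later paper [7] gives a short proof of the case $r=L$.

- For Theorem 1, [1] uses two joint coding schemes built on two families of MDS codes. Its converse starts from an inequality of [2] and splits into two binomial computations, each using a different form of Han's inequality.
- For Theorem 2, the converse takes one section and nine appendices. It imports nine results from [4, 6], as well as the converse iteration of [4].

### What is new

1. One construction, which glues two polynomials at a point, handles every violation of (1).
2. The potential function in the sum-rate converse of [1] is recognized as the mean of a nonincreasing sequence over a window moving to the right. This removes the cases and the counting.
3. For Theorem 2, we split the rate vector of an arbitrary code directly into the required summands (Lemma 3). No duality or weight vectors are needed. The Yeung–Zhang converse is not assumed: for the present model it is the case $k=1$ of that lemma.

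Several ingredients are older. Polynomial sharing goes back to Shamir [8], and ramp schemes to Blakley and Meadows [9]. Using one message, or its coded symbols, as a key for another is the idea of [1], and the code in §4.3 is theirs. Averaging entropies over subsets and inequality (5) come from Han [10]. The telescoping in Lemma 4 is standard in multi-secret sharing [11, 12] and also occurs in [1, 7]. A greedy, as-even-as-possible allocation was used for a different erasure problem in [13]. Everything we need is proved below.

## 2. Preliminaries

**For converses** it suffices to treat one code, with $m_j=H(M_j)$ and any real numbers $R_i\ge H(W_i)$. Indeed, the claimed regions are closed polyhedra that scale with $m$. Write

$$h_j(A\mid B)=H(W_A\mid W_B,M_1,\dots,M_j),\qquad h_j(A)=h_j(A\mid\emptyset).$$

Recovery and secrecy enter through one identity. Suppose that $|A\cup B|\ge j$ and that either

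- $B=\emptyset$, or
- $|B|\le N_j$ and $W_B$ determines $M_1,\dots,M_{j-1}$.

Then

$$h_{j-1}(A\mid B)=m_j+h_j(A\mid B).\tag{2}$$

To see this, note that $h_{j-1}(A\mid B)-h_j(A\mid B)=I(M_j;W_A\mid W_B,M_1,\dots,M_{j-1})$. The message $M_j$ is independent of the conditioning variables and is determined by $W_{A\cup B}$, so this equals $m_j$.

**For constructions** we use a sufficiently large extension $F$ of $\mathbb F_p$. Counting symbols of $F$ rescales all lengths equally. Codes used side by side, on independent message pieces and keys, again form a code. If the messages are a surjective linear image of a uniform vector, the encoder generates that vector by using its key to choose a uniform preimage.

## 3. Proof of Theorem 1

Fix distinct points $a_1,\dots,a_L,b_1,\dots,b_L\in F$. A *level-$j$ block* is a uniformly random polynomial $f$ of degree less than $j$. Its message is $(f(b_1),\dots,f(b_{j-N_j}))$, and its $i$th share is $f(a_i)$. Any $j$ values of $f$ are independent, uniform, and determine $f$, so recovery and secrecy hold. A block spends $L$ share symbols on $j-N_j$ message symbols. Hence independent blocks achieve the sum rate $\bar R$.

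### 3.1 If (1) fails, glue two blocks

Suppose active levels $\alpha<\beta$ violate (1). This says exactly that

$$1\le\max(N_\alpha,N_\beta)<\alpha .$$

Draw $Y\in F$ uniformly. Given $Y$, draw a level-$\alpha$ block $f$ and a level-$\beta$ block $g$ independently, subject to

$$f(a_1)=g(a_1)=Y.$$

Share 1 stores $Y$ only once, and share $i>1$ stores $(f(a_i),g(a_i))$. Each polynomial is still uniform, and recovery is unchanged. Since $f$ and $g$ are independent given $Y$:

> $(*)$ A function of one polynomial that is independent of $Y$ is independent of the other polynomial.

*The messages are independent.* One of the two blocks has secrecy threshold at least 1, so its message is independent of its share $Y$. By $(*)$ it is independent of the other message.

*Secrecy holds.* Let $|A|\le\max(N_\alpha,N_\beta)$, so that $|A\cup\{1\}|\le\alpha<\beta$. The tuple of values of either polynomial at the points $a_i$, $i\in A\setminus\{1\}$, is then independent of $Y$. By $(*)$ it is independent of the other polynomial. So, for each block, $W_A$ consists of that block's own shares together with noise independent of that block.

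Replacing two blocks of the superposition code by this pair saves one symbol. Thus a sum rate strictly below $\bar R$ is achievable.

### 3.2 If (1) holds, slide a window

Take any code. Average over all orderings $\pi$ of $[L]$ to define

$$d_j(k)=\mathbb E_\pi\,h_j(\pi_k\mid\pi_1,\dots,\pi_{k-1}).$$

Dropping $\pi_k$ from the conditioning in $d_j(k+1)$ shows that $d_j(k+1)\le d_j(k)$. Define the windows $I_0=\{1\}$ and $I_j=\{N_j+1,\dots,j\}$, and let $D_j\ge0$ be the mean of $d_j$ over $I_j$.

Let $\beta$ be active, and let $\alpha$ be the preceding active level, or $0$ if there is none. Then $h_{\beta-1}=h_\alpha$. By (1), either $N_\beta=0$ or any $N_\beta$ shares determine all earlier messages. So (2) applies at level $\beta$ to $B=\{\pi_1,\dots,\pi_{N_\beta}\}$ and $A=\{\pi_k:k\in I_\beta\}$. Expanding by the chain rule and averaging over $\pi$ gives

$$\frac1{|I_\beta|}\sum_{k\in I_\beta}d_\alpha(k)=\frac{m_\beta}{\beta-N_\beta}+D_\beta .$$

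By (1) again, each endpoint of $I_\beta$ is at least the corresponding endpoint of $I_\alpha$. Moving either endpoint of a window to the right cannot increase the mean of a nonincreasing sequence. Hence the left side is at most $D_\alpha$. Telescoping over the active levels gives

$$\sum_j\frac{m_j}{j-N_j}\le D_0=\frac1L\sum_iH(W_i)\le\frac1L\sum_iR_i.\qquad\blacksquare$$

## 4. Proof of Theorem 2

### 4.1 Splitting a rate vector

The next lemma holds for every code. Think of $u$ as the space still available in the shares, and of $Z$ as a set of shares with no space left. We spread each message as evenly as the available space allows.

**Lemma 3.** *Let $k\in[L]$ and $\mu\ge0$. Let $u\in\mathbb R^L_{\ge0}$ vanish on a set $Z$ with $|Z|<k$. Suppose that*

$$u(A)\ge\mu+h_k(A)\quad\text{for every $k$-set }A\supseteq Z.\tag{3}$$

*Then $u\in P_k(\mu)+\sum_{j>k}P_j(m_j)$.*

*Proof.* Use downward induction on $k$. Relabel the shares so that $u_1\le\dots\le u_L$, with $Z$ first. By (3), $u([k])\ge\mu$, so $u\in P_k(\mu)$. This settles the case $k=L$.

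Let $k<L$. By continuity there is $t\in[0,u_k]$ such that the vector

$$x_i=\min(u_i,t)\qquad(i\in[L])$$

satisfies $x([k])=\mu$. Since $x$ is nondecreasing, $x\in P_k(\mu)$. Put

$$v=u-x\ge0,\qquad Z'=Z\cup\{i:u_i<t\}\subseteq[k-1].$$

Then $v$ vanishes on $Z'$, and $x_i=t$ outside $Z'$. Every $k$-set $A\supseteq Z'$ therefore has $x(A)=x([k])=\mu$, and (3) gives

$$v(A)\ge h_k(A).\tag{4}$$

Now let $C\supseteq Z'$ be a $(k+1)$-set, and put $n=|C\setminus Z'|\ge2$. The chain rule and the fact that conditioning reduces entropy give

$$\sum_{i\in C\setminus Z'}\bigl(h_k(C)-h_k(C\setminus i)\bigr)\le h_k(C)-h_k(Z'),\tag{5}$$

because the summands are $h_k(i\mid C\setminus i)$ and the right side is $h_k(C\setminus Z'\mid Z')$. By (4), (5) and $h_k(Z')\ge0$,

$$(n-1)\,v(C)=\sum_{i\in C\setminus Z'}v(C\setminus i)\ \ge\sum_{i\in C\setminus Z'}h_k(C\setminus i)\ \ge\ (n-1)\,h_k(C).$$

So $v(C)\ge h_k(C)=m_{k+1}+h_{k+1}(C)$, by (2). This is hypothesis (3) for $(k+1,m_{k+1},v,Z')$. By induction $v\in\sum_{j>k}P_j(m_j)$, and $u=x+v$. $\blacksquare$

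### 4.2 The converse

Take a code with the thresholds of Theorem 2, and put $u_i=R_i-s$.

**Lemma 4.** *We have $u\ge0$, and $u(A)\ge h_r(A)-\kappa$ for every $A\subseteq[L]$.*

*Proof.* Label the shares in any order. Fix $i$ and put $q=\min(i,r)$. For $j\le q$, the first $j-1=N_j$ shares determine $M_1,\dots,M_{j-1}$, so (2) gives

$$h_{j-1}(i\mid[j-1])=m_j+h_j(i\mid[j-1]).$$

Start from $R_i\ge h_0(i)$ and apply this for $j=1,\dots,q$, conditioning on one more share between consecutive steps. We obtain

$$R_i\ \ge\ \sum_{j\le q}m_j+h_q(i\mid[q-1])\ \ge\ \sum_{j\le q}m_j+h_r(i\mid[i-1]).$$

Hence

$$u_i\ge h_r(i\mid[i-1])-\sum_{j:\ i<j\le r}m_j.\tag{6}$$

Any share can be labelled $r$, so $u\ge0$. For the second claim, label the shares of $A$ first and sum (6) over $i\le|A|$. The entropies add up to $h_r(A)$, and each $m_j$ with $j\le r$ is subtracted at most $j-1$ times. $\blacksquare$

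If $m_{r+1}+\dots+m_L\le\kappa$, then all $m_j^*$ vanish, and $u\ge0$ is the whole converse.

Otherwise, let $k$ be least with $m_{r+1}+\dots+m_k>\kappa$. Then $m_j^*=0$ for $r<j<k$, and $m_j^*=m_j$ for $j>k$. For every $k$-set $A$, Lemma 4 and (2) with $B=\emptyset$ give

$$u(A)\ge m_{r+1}+\dots+m_k-\kappa+h_k(A)=m_k^*+h_k(A).$$

Lemma 3 with $Z=\emptyset$ yields $u\in\sum_{j>r}P_j(m_j^*)$. Since $R=(s,\dots,s)+u$, the converse follows.

### 4.3 Achievability

The achievable region is closed and upward closed. So it suffices to achieve $(s,\dots,s)+\sum_{j>r}x^j$ for rational vectors $x^j\in P_j(m_j^*)$. Scale so that all $m_j$ and $x_i^j$ are integers, and fix distinct nonzero $a_1,\dots,a_L\in F$.

For $j\le r$, make each symbol of $M_j$ the constant term of its own polynomial of degree less than $j$. Give share $i$ the values of these polynomials at $a_i$, which costs $s$ symbols. The polynomials have $\kappa$ other coefficients in total. Fill them with the first $\kappa$ symbols of $M_{r+1}\cdots M_L$, using key symbols if this string runs out.

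These coefficients are independent, uniform, and independent of $M_1,\dots,M_r$. So, for $j\le r$, any $j$ shares recover $M_j$, and any $j-1$ shares are independent of it. Any $r$ shares recover all the coefficients.

For $j>r$, use the remaining $m_j^*$ symbols of $M_j$ as the coefficients of one polynomial. Give share $i$ its values at $x_i^j$ points, with all points distinct. Any $j$ shares hold at least $m_j^*$ values, so they recover the rest of $M_j$. No secrecy is required at these levels. $\blacksquare$

## 5. A by-product

The proofs of Theorems 1 and 2 are now complete. The conclusion of [1] conjectures that (1) also characterizes when superposition coding achieves the *entire* region. Necessity follows from Theorem 1. Sufficiency turns out to depend on whether empty messages are allowed.

**Proposition 5.** *If all levels are active and (1) holds, superposition coding achieves the entire region. This can fail if some levels are inactive.*

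*Proof.* Suppose all levels are active. Applying (1) to consecutive levels gives $T\ge1$ with $N_j=0$ for $j\le T$ and $N_j=j-1$ for $j>T$. Put $\sigma=\sum_{j>T}m_j$.

If $T<L$, the telescoping of Lemma 4 over $j=T+1,\dots,L$ gives $h_T(L\mid[T])\ge\sigma$ for every labelling of the shares. By the chain rule,

$$\tilde h_k(A):=h_k(A)-\sigma|A|\ge0\qquad\text{whenever }|A|\le k\le T.$$

If $T=L$, this is trivial.

The proof of Lemma 3 uses only three facts about $h_k$: nonnegativity on sets of size at most $k$, inequality (5), and identity (2) with $B=\emptyset$. The last two are unaffected by subtracting $\sigma|A|$. So that proof applies to $\tilde h$, with base case $k=T$ in place of $k=L$. Taking $k=1$, $\mu=m_1$, $Z=\emptyset$ and $u_i=R_i-\sigma$ gives

$$R\in P_1(\sigma)+\sum_{j\le T}P_j(m_j),$$

which is the superposition region.

For the counterexample, take $L=8$, $m_3=m_5=m_8=1$, all other $m_j=0$, and $(N_3,N_5,N_8)=(0,3,5)$. Condition (1) holds. Every point of the superposition region $P_3(1)+P_2(1)+P_3(1)$ satisfies

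$$R_1+R_2+R_3\ge1+\tfrac32+1.$$

We construct a code with $R_1=R_2=R_3=1$. Take independent uniform keys $K,K'\in F$ and distinct nonzero $a_1,a_2,a_3\in F$. The three *small* shares are

$$W_i=(M_5+K)+a_i(M_8+K')+a_i^2M_3\qquad(i=1,2,3).$$

Each of the five *large* shares holds $M_3$ and one share from each of three independently randomized Shamir schemes. These share $K$ with threshold 2, $M_5$ with threshold 4, and $K'$ with threshold 5.

*Recovery.* Three shares either include a large one or are the three small ones, so they give $M_3$. Five shares include either four large ones, or two small and two large ones, so they give $M_5$. All eight give $M_8$.

*Secrecy of $M_5$.* Three shares learn nothing from the threshold-4 scheme. If at most one of them is large, then $K$ is hidden and masks $M_5$. Otherwise at most one is small, and it is masked by $M_8$, which appears in no large share.

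*Secrecy of $M_8$.* The five large shares do not involve $M_8$. Any other five shares miss a large one, so $K'$ is hidden and masks $M_8$. $\blacksquare$
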